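# Multiscaling in the O(N) Phase Field Model: Exact Late Stage at N = ∞ and Its Breakdown at Finite N in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zero-temperature coarsening in the $O(N)$ phase field model, where a nonconserved order parameter is coupled bilinearly to a conserved field. For $N=\infty$ we obtain the late stage in every dimension, amplitude included, without the quasilinear approximation. When the conserved field is initially quiet there is an additional multiscaling regime with different exponents. For every finite $N$ we prove that this late stage cannot occur in one dimension. If the energy is of order $k_m^2$, with $k_m$ the peak wavevector, the structure function cannot stay below a constant times the multiscaling form during any late interval $[T,4T]$. The proof uses neither a closure nor an expansion in $1/N$. It holds for arbitrary translation-invariant initial states and applies to model B as well.

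## I. Introduction

A system quenched below its critical point orders by growing correlated regions, and at late times its structure function $C(k,t)$ usually depends on time through a single length $L(t)\sim t^{1/z}$. The exponent depends on whether the order parameter is nonconserved (model A) or conserved (model B) [1,2].

The best known exception is the $O(N)$ model B at $N=\infty$. Coniglio and Zannetti [3] found that it obeys multiscaling,

$$
C(k,t)\sim\left[L^2k_m^{2-d}\right]^{\varphi(k/k_m)},\qquad \varphi(x)=1-(x^2-1)^2, \tag{1}
$$

with $L=t^{1/4}$ and $k_m\sim(\ln t/t)^{1/4}$. Correlated initial states and thermal noise were treated in Ref. [4].

Marini Bettolo Marconi and Crisanti [5,6] showed that the order parameter itself need not be conserved. In their $N=\infty$ phase field model, a regime of nonconserved growth is followed by a finite-wavevector instability and then by the law (1). They derived this by freezing the mass over successive time intervals, and checked it numerically. Off-critical quenches were added in Ref. [7].

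Whether (1) survives at finite $N$ has been debated since its discovery. Bray and Humayun [8] argued that it does not, using an approximate closed equation for the correlation function. Castellano and Zannetti [9] solved that equation numerically in $d=1,2$ and observed the crossover to ordinary scaling. Simulations at small $N$ also show no multiscaling [10], and one-dimensional XY and Heisenberg chains have been studied separately [11]. Das and Rao [12], however, found the Gaussian assumption behind the closure to be inconsistent for conserved vector fields, and concluded that an analytical proof was still lacking. We know of none given since, in any dimension.

Here we treat both sides of the question for the exact equations of motion. At $N=\infty$ we prove a sharp version of (1) in all dimensions. At finite $N$ we prove that in $d=1$ the same law fails even as an upper bound. The second statement is the main result.

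Section II explains the mechanism and Sec. III defines the model. Sections IV and V deal with $N=\infty$ and with finite $N$. Section VI discusses the scope of the results, and the Appendix contains the estimates for $N=\infty$.

## II. Motivation

The form (1) describes a Gaussian peak of relative width $\epsilon\sim(\ln t)^{-1/2}$, which drifts by its own width in a time of order $\epsilon t$. At $N=\infty$ this drift is easy to sustain. Each Fourier mode grows or decays separately, and the length of the order parameter is constrained only on average.

At finite $N$ the length is constrained at every site. In one dimension, a field of fixed length with a narrow spectrum is a helix with a slowly varying complex envelope, as in the theory of nearly periodic patterns [13]. Near the peak the growth rate is linear in the wavevector. The envelope therefore obeys a Cauchy–Riemann equation in space and time, up to a real normalization, and traces a holomorphic curve in projective space.

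Gaussian flanks force this curve to be very regular. We shall show that it is then a sum of at most $N$ fixed plane waves, which cannot drift indefinitely. The obstruction is related to Calabi's theorem that the flat plane has no holomorphic isometric immersion into a finite-dimensional projective space [14]. Our proof rests on a classical theorem of Borel [15].

## III. The O(N) model

We take the Hamiltonian of Ref. [6], with the lattice $\mathbb Z^d$ as cutoff:

$$
H=\sum_{j}\Big[\tfrac12(\nabla\phi)^2+\tfrac r2\phi^2+\tfrac g{4N}(\phi^2)^2+\tfrac w2U^2+\mu\,U\cdot\phi\Big].
$$

Both fields have $N$ components, $g,w>0$ and $\mu\ne0$. The field $\phi$ follows model A dynamics with kinetic coefficient $\Gamma_\phi$, and $U$ follows model B dynamics with coefficient $\Gamma_U$. There is no thermal noise. Set

$$
b=\mu^2/w,\qquad a=b-r>0,\qquad D=w\Gamma_U/\Gamma_\phi,\qquad \kappa=D/b .
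$$

We measure time in units of $1/\Gamma_\phi$, and both $\phi$ and $u=-wU/\mu$ in units of $(Na/g)^{1/2}$. The equations of motion become

$$
\dot\phi=\nabla^2\phi-m\phi+bh,\qquad \dot u=D\nabla^2h,\qquad h=u-\phi,\qquad m=a(|\phi|^2-1). \tag{2}
$$

Brackets denote the average over a translation-invariant ensemble of initial states, and $\|f\|^2=\langle|f|^2\rangle$. The excess energy per site and its dissipation are

$$
E=\tfrac12\|\nabla\phi\|^2+\tfrac1{4a}\|m\|^2+\tfrac b2\|h\|^2,\qquad
-\dot E=\|\dot\phi\|^2+bD\|\nabla h\|^2 . \tag{3}
$$

On the Hilbert space of square-integrable stationary fields, (2) is the gradient flow of the convex functional $\frac a4\langle|\phi|^4\rangle$ plus a bounded linear term. Every initial state with $E<\infty$ therefore has a unique global solution, and it satisfies (3) [16].

Let $\nu_t$ be the spectral measure of $\phi$, summed over components. When it has a density, $\nu_t(dk)=C(k,t)\,d^dk/(2\pi)^d$. Its total mass is $S=\|\phi\|^2$. The symbol of $-\nabla^2$ is $y(k)=\sum_i2(1-\cos k_i)$.

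The $N=\infty$ model is obtained, as in Ref. [6], by replacing $m$ with $m(t)=a(S-1)$. Equation (3) remains valid. Below, $B$ and $c$ are positive constants that may change from line to line.

## IV. Dynamical properties at N = ∞

Let $\phi$ and $u$ be initially independent and spatially uncorrelated, with zero means and variances $v_\phi$ and $v_u$, not both zero. We shall see that $m(t)\to0$, so the constant

$$
J=D\int_0^\infty \exp\Big[-\int_0^s(b+m)\,dt\Big]ds
$$

is finite. Let $K_d$ be the area of the unit sphere divided by $(2\pi)^d$. For large $t$, define $k_m(t)$ as the unique solution with $\Lambda\ge1$ of

$$
K_d\,(v_u+v_\phi J^2k_m^4)\,k_m^d\,e^{\Lambda}\sqrt{\pi/4\Lambda}=1,\qquad \Lambda=2\kappa t\,k_m^4 . \tag{4}
$$

**Theorem 1.** *In every dimension $d\ge1$, as $t\to\infty$, one has $E=O(k_m^2)$ and*

$$
C(k,t)=(1+o(1))\,(v_u+v_\phi J^2k^4)\,e^{\Lambda\varphi(|k|/k_m)}+O(e^{-ct}), \tag{5}
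$$

*uniformly for bounded $|k|/k_m$. The weight at $|k|>x_0k_m$ is smaller than any prescribed power of $1/t$ if $x_0$ is large enough. These statements are uniform for $(v_\phi,v_u)$ in compact subsets of $[0,\infty)^2\setminus\{0\}$.*

The proof is in the Appendix. For fixed $v_u>0$, Eqs. (4) and (5) give

$$
k_m^4\simeq\frac{d}{8\kappa}\frac{\ln t}{t},\qquad
C\simeq v_u\left[\frac{\sqrt{8\kappa/\pi}}{K_dv_u}\,L^2k_m^{2-d}\right]^{\varphi(|k|/k_m)} .
$$

This is the late stage of Ref. [6], with all its constants determined.

The uniformity in the variances reveals a further regime. Fix $v_\phi>0$ and let $v_u$ be small. For $1\ll t\ll1/v_u$ the $k^4$ term in (5) dominates, and at fixed $x>0$

$$
k_m^4\simeq\frac{d+4}{8\kappa}\frac{\ln t}{t},\qquad
\frac{\ln C(xk_m,t)}{\ln t}\simeq\frac{d+4}{4}\,\varphi(x)-1 .
$$

If $v_u=0$ this regime lasts forever. Its exponents are those that Ref. [4] finds in model B for an initial spectrum proportional to $k^4$. Here that spectrum is generated dynamically, by the transfer of fluctuations from $\phi$ to the conserved field.

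## V. Dynamical properties at finite N

From now on $d=1$. We first isolate the features of (5) that are incompatible with finite $N$. Fix a continuously differentiable function $k_m(t)\to0$ such that

$$
-t\dot k_m/k_m\to\beta>0,\qquad \epsilon(t)=(tk_m^4)^{-1/2}\to0 . \tag{6}
$$

Fix also a constant $K$, a function $\eta(t)\to0$, and a nonincreasing function $\tau(\xi)$ that decays faster than every exponential. We say that the state at time $t$ has a *narrow peak* if

- **(a)** $E\le Kk_m^2$;
- **(b)** $\int[y(k)-y(k_m)]^2\,\nu_t(dk)\le K\epsilon^2k_m^4$;
- **(c)** $\nu_t\{k:\,\big||k|/k_m-1\big|\ge\epsilon\xi\}\le\tau(\xi)+\eta(t)$ for all $\xi\ge0$.

By Theorem 1, the $N=\infty$ solution has a narrow peak at all late times, with $\beta=1/4$ and Gaussian $\tau$.

**Theorem 2.** *Let $d=1$ and $N<\infty$. There is a time $T^*$, independent of the initial state, such that no translation-invariant solution of (2) has a narrow peak throughout an interval $[T,4T]$ with $T\ge T^*$.*

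To apply this to (1), suppose that (6) holds with $tk_m^4\asymp\ln t$, and that

$$
C(k,t)\le B\,[L^2k_m]^{\varphi(\min(x,2))},\qquad x=|k|/k_m . \tag{7}
$$

Here $L^2k_m=1/(\epsilon k_m)$, whose logarithm is comparable to $\epsilon^{-2}$. Thus $C\le B(\epsilon k_m)^{-1}e^{-c(x-1)^2/\epsilon^2}$ for $x\le2$, and $C\le B(\epsilon k_m)^8$ for $x>2$. These bounds imply (b) and (c). **At finite $N$, the bound (7) and the energy law (a) therefore cannot hold together on any late interval $[T,4T]$.**

Condition (a) can itself be expressed through two-point functions. Multiplying the first of Eqs. (2) by $\phi$ gives

$$
\|m\|^2/a=b\langle h\cdot\phi\rangle-\tfrac12\dot S-\|\nabla\phi\|^2-a(S-1).
$$

Integrate over $[t-1,t]$ and use that $E$ decreases. Then (a) follows from (b), provided $S-1$ and $\|h\|$ are $O(k_m^2)$, that is, provided the length of $\phi$ saturates and $u$ is slaved to $\phi$ at that rate.

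We now prove Theorem 2 by contradiction. Suppose that a sequence of solutions has narrow peaks on intervals $[T_n,4T_n]$ with $T_n\to\infty$.

### Slow variables

By (a), the integral of $|\dot E|$ over $[T_n,4T_n]$ is at most $Kk_m(T_n)^2$. The Hardy–Littlewood maximal inequality then supplies a time $t_n\in[2T_n,3T_n]$ with the following property. Writing $q=k_m(t_n)$ and $\epsilon=\epsilon(t_n)$, the mean of $|\dot E|$ over every interval centred at $t_n$, of half-length at most $T_n$, is at most $Bq^2/t_n=B\epsilon^2q^6$.

For the site $j$, the time $t$ and the wavevector $k$, put

$$
X=\epsilon qj,\qquad t=t_n\Big(1+\frac{\epsilon s}{2\kappa}\Big),\qquad k=q(1+\epsilon p).
$$

By (6), the peak lies at $p=-\beta's+o(1)$, where $\beta'=\beta/2\kappa$. We restrict $s$ to an arbitrary fixed bounded interval. Unless otherwise stated, "bounded" and "small" refer to the mean square over $s$ and the ensemble as $n\to\infty$.

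Define

$$
\hat h=\frac{bh}{\epsilon q^2},\qquad \sigma=\frac{m+y(q)}{\epsilon q^2},\qquad \mathcal L=\frac{-\nabla^2-y(q)}{\epsilon q^2}.
$$

Equations (2) read exactly

$$
\hat h=\mathcal L\phi+\sigma\phi+\frac{\dot\phi}{\epsilon q^2},\qquad
\partial_su=\frac{\nabla^2\hat h}{2q^2}. \tag{8}
$$

By (3) and the choice of $t_n$, the quantity $\nabla\hat h/q$ is bounded and $\dot\phi/\epsilon q^2$ is small. By (a), $u-\phi$ and $|\phi|^2-1$ are small. By (b), $\mathcal L\phi$ is bounded.

### The field is locally a helix

Let $\ell=\lfloor\pi/2q\rfloor$ be a quarter period, and write $f_l=f(j+l\ell)$ for any field $f$. The spectrum concentrates at $\pm q$, so both

$$
\phi_l+\phi_{l+2}\qquad\text{and}\qquad \phi(j+\lfloor\ell/2\rfloor)-(\phi_0+\phi_1)/\sqrt2
$$

are small. Since $|\phi|\to1$ in probability, the second relation gives $\phi_0\cdot\phi_1\to0$. Consecutive vectors $\phi_l$ are thus asymptotically orthonormal.

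Introduce the filter

$$
\Pi f=\tfrac12(f_0-if_1-f_2+if_3).
$$

Its symbol $\frac12(1-ie^{ik\ell})(1-e^{2ik\ell})$ has modulus at most 2 and tends to zero at $k=-q$. The field $\Phi=\Pi\phi$ differs from $\phi_0-i\phi_1$ by a small term. With the dot denoting the bilinear product, we have in probability

$$
|\Phi|^2\to2,\qquad \Phi\cdot\Phi\to0 . \tag{9}
$$

The differences $\hat h_l-\hat h_{l+1}$ are bounded, because $\ell\|\nabla\hat h\|$ is. By (8), the differences $\sigma_l\phi_l-\sigma_{l+1}\phi_{l+1}$ are bounded too. Hence $\Pi\hat h$ and $\Pi(\sigma\phi)$ are bounded. Asymptotic orthonormality also shows that each $\sigma_l$ is bounded in probability. It follows that, in probability,

$$
\Pi(\sigma\phi)=\tfrac12(\sigma_0+\sigma_2)\phi_0-\tfrac i2(\sigma_1+\sigma_3)\phi_1+o(1).
$$

To this accuracy $\Pi(\sigma\phi)$ is a real combination of $\Phi$ and $\bar\Phi$. Define

$$
\mathcal N(\Phi,V)=V-\tfrac12\,\mathrm{Re}(\bar\Phi\cdot V)\,\Phi-\tfrac12(\Phi\cdot V)\,\bar\Phi .
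$$

Then (9) implies

$$
\mathcal N\big(\Phi,\Pi(\sigma\phi)\big)\to0\quad\text{in probability}. \tag{10}
$$

Multiplying both arguments of $\mathcal N$ by a common phase multiplies $\mathcal N$ by that phase.

### The envelope equation

Regard $A_n=e^{-iqj}\Phi$ and $V_n=e^{-iqj}\Pi(\sigma\phi)$ as step functions of $X$. For a smooth compactly supported function $0\le\chi(p)\le1$, let $\chi A_n$ be the result of applying the Fourier multiplier $\chi$. It is a convolution in $X$ with a rapidly decreasing kernel.

The filter $\Pi$ removes the peak at $-q$. By (c), the limiting mean square of $A_n-\chi A_n$ is therefore as small as we wish if $\chi=1$ on a long enough interval. Replacing $\phi$ by $u$ changes $\chi A_n$ by a small term. After this replacement its $X$ derivative is bounded, and so is its $s$ derivative, by (8) and the bound on $\Pi\hat h$. Rellich's theorem now shows that the laws of $A_n$ are tight in $L^2_{\rm loc}(\mathbb R^2)$.

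The laws of $V_n$ are tight in $H^{-1}_{\rm loc}$, and the local $L^2$ norms of $V_n$ are tight as well. By Skorokhod's representation we may pass to a subsequence along which, almost surely,

$$
A_n\to A\ \text{ strongly},\qquad V_n\to V\ \text{ weakly in }L^2_{\rm loc}.
$$

Equation (9) gives $|A|^2=2$ and $A\cdot A=0$. The expression $\mathcal N(A_n,V_n)/(1+|A_n|^2)$ is real-linear in $V_n$, with bounded coefficients that are continuous in $A_n$. It is bounded in mean square, so by (10) it tends to zero in mean. Hence $\mathcal N(A,V)=0$.

Apply $\Pi$ to (8), test against $e^{-iqj}f(X,s)$ with $f$ smooth and compactly supported, and sum by parts. Uniformly,

$$
q^{-2}\nabla^2(e^{-iqj}f)=e^{-iqj}\big(-f+o(1)\big),\qquad
\mathcal L(e^{-iqj}f)=e^{-iqj}\big(2i\partial_Xf+o(1)\big).
$$

Since $\mathcal L\Phi$ and $V_n$ are bounded, we obtain in the sense of distributions

$$
\partial_sA=i\partial_XA-\tfrac12V . \tag{11}
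$$

Next we use the decay of $\tau$. Take a partition of unity $\chi(p-l)$, $l\in\mathbb Z$, with $\chi$ supported in $[-1,1]$, and decompose $A=\sum_lA^l$ accordingly. Condition (c) and Fatou's lemma give, for almost every $(X,s)$,

$$
\langle|A^l(X,s)|^2\rangle\le4\,\tau(|l+\beta's|-2), \tag{12}
$$

where $\tau(\xi)=\tau(0)$ for $\xi<0$. This bound has two consequences.

First, $-i\partial_X-l$ acts on $A^l$ as a convolution whose $L^1$ norm is independent of $l$. Summing over $l$ gives

$$
\big\langle|(-i\partial_X+\beta's)A|^2\big\rangle\le B\quad\text{for almost every }(X,s). \tag{13}
$$

Second, $A^l$ is entire in $X$. Its value at $X+iY$ is the convolution of $A^l$ with a kernel of $L^1$ norm at most $B_Ye^{|l||Y|}$, with $B_Y$ locally bounded. Since $\tau$ decays faster than every exponential, (12) makes the $L^2$ norms of the $A^l$ on any complex disc summable. Almost surely, therefore, $A(\cdot,s)$ extends to an entire function for almost every $s$.

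By (11) and (13), $A\in H^1_{\rm loc}$. Differentiating $A\cdot A=0$ gives $A\cdot V=0$, and then $\mathcal N(A,V)=0$ makes $V$ a real multiple of $A$. We have arrived at

$$
\partial_sA=i\partial_XA-\gamma A,\qquad |A|^2=2,\qquad \gamma\ \text{real},\quad\gamma\in L^2_{\rm loc}. \tag{14}
$$

### Rigidity of the envelope

Fix a realization with these properties and put $\zeta=X+is$. Following the similarity principle [17], solve $(\partial_s-i\partial_X)\omega=\gamma$ with $\omega\in H^1_{\rm loc}$. By Trudinger's inequality [18], all powers of $e^{|\omega|}$ are locally integrable. Equation (14) then shows that

$$
F(\zeta)=e^{\omega}A
$$

is an entire function with values in $\mathbb C^N$. It has no zeros, because $1/|F|$ is locally square integrable.

For an entire function $f$, write $\tilde f(z)=\overline{f(\bar z)}$. Define

$$
\mathcal G(z,z')=F(z)\cdot\tilde F(z').
$$

Take $s$ such that $A(\cdot,s)$ is entire and parallel to $F(\cdot+is)$ on the real axis, as is true for almost every $s$. By analytic continuation, $A\cdot\tilde A=2$ and the two vectors are parallel for all complex $z$. Neither vector vanishes, so $F(z+is)=f_s(z)A(z,s)$ with $f_s$ entire and free of zeros. Consequently

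$$
\mathcal G(z+is,z-is)=2f_s(z)\tilde f_s(z)\ne0 .
$$

The left side is positive for real $z$, so Hurwitz's theorem extends the conclusion to every real $s$. Shifting $z$, we find

$$
\mathcal G(z+is,z+is')\ne0\qquad\text{for all }z\in\mathbb C,\ s,s'\in\mathbb R. \tag{15}
$$

The finiteness of $N$ now enters decisively. For any real $s_0,\dots,s_N$ and $s'_0,\dots,s'_N$, the matrix $\mathcal G(z+is_l,z+is'_{l'})$ has rank at most $N$. Expanding its determinant over permutations $\pi$ gives

$$
\sum_\pi{\rm sgn}(\pi)\,g_\pi(z)=0,\qquad g_\pi(z)=\prod_{l=0}^N\mathcal G(z+is_l,z+is'_{\pi(l)}).
$$

By (15), each $g_\pi$ is entire and has no zeros. Borel's theorem [15] states that if a finite sum of such functions vanishes identically, two of them have a constant ratio. Hence

$$
\partial_z\ln(g_\pi/g_{\pi'})\equiv0 \tag{16}
$$

for some pair $\pi\ne\pi'$.

For each pair, (16) defines a closed set of parameters $(s_l,s_l')$. These finitely many sets cover $\mathbb R^{2N+2}$, so one of them has an interior point. By real analyticity, that pair satisfies (16) for all parameters.

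Choose $l$ with $\pi(l)\ne\pi'(l)$, and differentiate (16) with respect to $s_l$ and $s'_{\pi(l)}$. Only one factor depends on both variables, so

$$
\partial_z\partial_s\partial_{s'}\ln\mathcal G(z+is,z+is')=0 .
$$

At $z=X$ and $s'=-s$, this says that $(\partial_X^2+\partial_s^2)\ln|F|^2$ is independent of $X$. Thus $\ln|F|^2$ is a function $\psi(s)$ plus a harmonic function. After multiplying $F$ by a zero-free entire function, we may assume $|F(X+is)|^2=e^{\psi(s)}$.

Polarizing this identity shows that the Hermitian product of $F(\zeta+X)$ and $F(\zeta'+X)$ is independent of the real shift $X$. Real translations therefore act on the span of the values of $F$ as a continuous unitary group. For some Hermitian matrix $P$,

$$
F(\zeta)=e^{i\zeta P}F(0).
$$

Write $A=\sqrt2\,e^{-\psi/2}\,\Theta F$ with $|\Theta|=1$. Equation (14) says that $(\partial_s\Theta-i\partial_X\Theta)/\Theta$ is real. Its first term is imaginary and its second is real, so $\partial_s\Theta=0$. The local wavevector of the envelope is then

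$$
p_{\rm loc}\equiv\tfrac12\bar A\cdot(-i\partial_XA)=-i\,\frac{\Theta'(X)}{\Theta(X)}+\frac{\bar F\cdot PF}{|F|^2}.
$$

The first term does not depend on $s$, and the second is bounded by the norm of $P$. Almost surely, the average of $p_{\rm loc}$ over $0\le X\le1$, $R\le s\le R+1$ stays bounded as $R\to\infty$. By (13), however, this average differs from $-\beta'R$ by a quantity whose mean square is bounded uniformly in $R$. Since $\beta'>0$, Fatou's lemma gives a contradiction. This proves Theorem 2. ∎

The proof also covers model B, $\dot\phi=\kappa\nabla^2(-\nabla^2\phi+m\phi)$, for any translation-invariant solution obeying its energy identity. Set $u=\phi$, let $bh$ denote the chemical potential $-\nabla^2\phi+m\phi$, and omit the last term of $E$. The dissipation is then $bD\|\nabla h\|^2$, and (8) holds without the term in $\dot\phi$. The remaining steps are unchanged.

## VI. Conclusions

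At $N=\infty$, the multiscaling found in Ref. [6] is exact in every dimension. Equations (4) and (5) give its amplitude and describe an additional regime when the conserved field starts with weak fluctuations.

In one dimension this behavior belongs to $N=\infty$ alone. For every finite $N$ there is a time, independent of the initial state, beyond which the narrow peak cannot be maintained over a factor of four in time. For this form of multiscaling, the conclusion of Bray and Humayun thus holds in $d=1$ for the exact dynamics. The theorem uses no particular shape of the peak. It excludes any flanks steeper than every exponential on the scale of the $N=\infty$ width.

Several questions remain open. Theorem 2 assumes the energy law (a) and excludes (1) up to constant factors. It does not exclude a weaker law with unbounded prefactors, such as powers of $\ln t$. It does not prove that ordinary scaling sets in, and it gives no estimate of $T^*$. We have not treated thermal noise. Finally, for $d\ge2$ the peak is a whole shell of wavevectors and the envelope is no longer a single holomorphic curve, so the finite-$N$ problem there is not settled by this work.

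## VII. Appendix: The late stage at N = ∞

We prove Theorem 1. Let $(\phi_1,u_1)$ and $(\phi_2,u_2)$ solve

$$
\dot\phi=-(y+b+m)\phi+bu,\qquad \dot u=-Dy(u-\phi), \tag{17}
$$

with initial values $(1,0)$ and $(0,1)$. Both solutions are positive for $t,y>0$, and $C=v_\phi\phi_1^2+v_u\phi_2^2$. Integrals of $C$ below are over $d^dk/(2\pi)^d$.

**The mass tends to zero.** By (3), the quantities $m$, $\|\phi\|$ and $\|u\|$ are bounded. Equation (17) then shows that $\ddot E$ is bounded, so $\dot E\to0$. From $(y+m)\phi=bh-\dot\phi$ and (3) we get

$$
\int y(y+m)^2C\le B|\dot E| . \tag{18}
$$

Suppose $m\to m_*\ge0$ along a sequence of times. Then $\int y^3C\to0$, and along that sequence

$$
E\to \frac{m_*^2}{4a}+\frac{m_*^2}{2b}\Big(1+\frac{m_*}a\Big).
$$

The right side increases strictly with $m_*$, and $E$ has a limit. So $m$ has at most one nonnegative limit point. If that point is zero, then $E\to0$. Since the limit points of $m$ form an interval, only two other cases remain.

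In the first case $m\to m_*>0$. Then $\max(\phi_i,u_i)$ is eventually nonincreasing, and it tends to zero for $y>0$. Hence $S\to0$, which gives $m\to-a$, a contradiction.

In the second case $m\le-2\delta<0$ at all late times. Equation (17) gives

$$
Dy\,\frac{\dot\phi_i}{\phi_i}+b\,\frac{\dot u_i}{u_i}
=-Dy(y+m)+bDy\Big(\frac{u_i}{\phi_i}+\frac{\phi_i}{u_i}-2\Big)\ge Dy\delta
$$

for $0<y<\delta$. All these modes diverge, which contradicts the bounds on $\|\phi\|$ and $\|u\|$ by Fatou's lemma.

Thus $E\to0$ and $m\to0$. At each time $E$ is continuous in $(v_\phi,v_u)$, so Dini's theorem makes the convergence uniform on compact sets. All the estimates below inherit this uniformity.

**The individual modes.** At $m=0$ the matrix of (17) has negative trace and determinant $Dy^2$. Modes with $y\ge y_0$ therefore decay exponentially, for any fixed $y_0>0$. Take $y\le y_0\le b/4D$, and set

$$
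G(t,s)=\exp\Big[-\int_s^t(b+m)\Big]\le Be^{-3b(t-s)/4},\qquad M(t)=1+\int_0^t|m|=o(t).
$$

The Wronskian is $W=\phi_1u_2-\phi_2u_1=G(t,0)e^{-(1+D)yt}$, and $\partial_t(u_1/u_2)=DyW/u_2^2$. Since $u_2\ge e^{-Dyt}$,

$$
\phi_1=yI\phi_2+O(e^{-bt/2}),\qquad I=D\int_0^t\frac{W}{u_2^2}.
$$

By dominated convergence, $I\to J$ as $y\to0$ and $t\to\infty$. Hence

$$
\sqrt C=\phi_2\,(v_u+v_\phi y^2I^2)^{1/2}+O(e^{-bt/2}). \tag{19}
$$

The ratio $\rho=\phi_2/u_2$ satisfies

$$
\dot\rho=b-(b+m)\rho-y\rho\,[1-D(1-\rho)],\qquad \ln u_2=-Dy\int_0^t(1-\rho).
$$

It is bounded, because $\dot\rho\le b-(b+m-Dy)\rho$. Let $\rho_0$ be its value at $y=0$. Then

$$
\rho_0=b\int_0^tG(t,s)\,ds,\qquad 1-\rho_0=G(t,0)+\int_0^tG(t,s)m(s)\,ds,
$$

$$
\rho_0-\rho=y\int_0^tG(t,s)\,\rho\,[1-D(1-\rho)]\,ds .
$$

These formulas give $\rho_0\to1$, $\int_0^t|1-\rho_0|\le BM$ and $\rho=\rho_0+O(y)$. Inserting them into the last integral yields

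$$
\int_0^t(\rho_0-\rho)=y\,[\,t/b+O(M+yt)\,].
$$

With $Q(t)=-D\int_0^t(1-\rho_0)$, we conclude that

$$
\phi_2=\rho\,\exp\big[yQ-\kappa y^2t+O(y^2M+y^3t)\big]. \tag{20}
$$

**The scale of the peak.** For small $y_0$ and large $t$, Eqs. (19) and (20) give

$$
c\,y^2e^{2yQ-3\kappa y^2t}-Be^{-bt}\le C\le Be^{2yQ-\kappa y^2t}+Be^{-bt}. \tag{21}
$$

Put $y_*=(\ln t/t)^{1/2}$. The upper bound implies

$$
S\le Bt^{-d/4}\exp\big[2\max(Q,0)^2/\kappa t\big]+o(1).
$$

Since $S\to1$, this forces $Q\ge cty_*$. The lower bound, integrated over $y_*\le y\le2y_*$, forces $Q\le Bty_*$.

By (21), the weight at $y\ge\lambda y_*$ is then below any prescribed power of $1/t$ when $\lambda$ is large. The weight at $y\le\lambda y_*$ tends to zero when $\lambda$ is small. In particular $\int y^nC\asymp y_*^n$ for $n=1,2,3$.

**The energy.** Equation (18) now gives $m^2\le By_*^2+B|\dot E|/y_*$. Together with $b\|h\|\le\|\dot\phi\|+\|(y+m)\phi\|$, this yields

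$$
E\le By_*+B|\dot E|/y_* .
$$

At some time in $[t/2,t]$ one has $|\dot E|\le2E(t/2)/t$. Since $E$ decreases, the ratio $f=E/y_*$ obeys

$$
f(t)\le B+\frac{B\,f(t/2)}{ty_*}.
$$

As $ty_*\to\infty$, the function $f$ is bounded. Thus $E=O(y_*)$, $|m|=O(y_*^{1/2})$ and $M=O(t^{3/4}\ln^{1/4}t)$.

**The amplitude.** For $y=O(y_*)$ the error in (20) now tends to zero, and so does the error made by replacing $y$ with $k^2$. Therefore

$$
C=(1+o(1))(v_u+v_\phi J^2k^4)\,e^{2k^2Q-2\kappa k^4t}+O(e^{-ct}).
$$

Define $\tilde k$ by $Q=2\kappa t\tilde k^2$, and let $\tilde\Lambda=2\kappa t\tilde k^4\asymp\ln t$. The exponent equals $\tilde\Lambda\,\varphi(|k|/\tilde k)$. Laplace's method and $S\to1$ show that $\tilde k$ satisfies (4) with right side $1+o(1)$.

At fixed $t$, the logarithm of the left side of (4) has derivative $1+O(1/\Lambda)$ with respect to $\Lambda$, and this derivative is positive for $\Lambda\ge1$. Hence $\tilde\Lambda=\Lambda+o(1)$. Replacing $\tilde k$ by $k_m$ changes the exponent by $o(1)$ for bounded $|k|/k_m$, which proves (5). ∎
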